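\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\bs{\par\bigskip}
\def\ms{\par\medskip}
\def\nin{\noindent}
\def\al{\alpha}
\def\la{\lambda}
\def\lb{{\bar\lambda}}
\def\e{\varepsilon}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\ZZ{{\mathbf Z}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\OO{{\mathcal O}}
\def\Si{\Sigma}
\def\tr{\tilde{\rho}}
\def\dd{\partial}
\def\db{\bar\partial}
\def\ip#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[First Milnor cohomology via pencils]
{First Milnor cohomology of line arrangements via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give elementary proofs of the two theorems of Budur, Dimca and
Saito on the first Milnor cohomology of a hyperplane arrangement.
Their combinatorial bound and its equality case are obtained by
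restricting cohomology classes to curves, without any comparison
theorem for the Aomoto complex. Their non-combinatorial formula for
the Hodge numbers is deduced from Stokes' theorem and the maximum
principle on a pencil of lines. This replaces the Hodge theory of
surfaces and the vanishing theorems for multiplier ideals.
\end{abstract}
\keywords{line arrangement, Milnor fiber, net, superabundance,
maximum principle}
\subjclass[2020]{32S22}
\maketitle

\centerline{\bf Introduction}

\bs
Let $Z=Z_1\cup\dots\cup Z_d$ be a union of $d$ distinct lines in
$Y=\PP^2$, not all through one point, with reduced equation $f$ and
complement $U$. The Milnor fiber $F_f=\{f=1\}\subset\C^3$ is a cyclic
covering of $U$ of degree $d$. We write $H^1(F_f)_\la$ for the
$\la$-eigenspace of the monodromy on $H^1(F_f,\C)$, see (1.1), and
$b_1(F_f)_\la$ for its dimension. The corresponding numbers for
hyperplane arrangements of higher dimension are computed on a general
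plane section. Let $m_y$ be the number of lines through a point $y$,
and $\Si=\{y\mid m_y\ge 3\}$.

N.~Budur, A.~Dimca and M.~Saito [BDS] proved two theorems about these
eigenspaces, and we give simpler proofs of both. The first concerns a
surjective map $\phi:\{1,\dots,d\}\to\{1,\dots,r\}$, whose fibers
$I_j$ divide the lines into $r$ classes. Let $m_{j,y}$ be the number
of lines of class $j$ through $y$, and let $\Si^\phi$ be the set of
all points where lines of different classes meet. (Remark~3.2(i)
compares this with the wording of [BDS].)

\ms\nin
{\bf Theorem~1} ([BDS], Th.~1). {\it Let $3\le m,r\le d-1$, where $m$
divides $d$.

\ms\nin
{\rm (i)} Suppose there are $\mu_1,\dots,\mu_r>0$, with
$\mu_{j_0}=1/m$ for some $j_0$, such that
$$m_{j,y}=\mu_jm_y\quad\text{for all $j$ and all }
y\in\Si^\phi\setminus Z_d.\leqno(0.1)$$
Then $b_1(F_f)_\la\ge r-2$ whenever $\la^m=1$.

\ms\nin
{\rm (ii)} Suppose $r=m$, and $m_{j,y}=1$ for all $j$ and all
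$y\in\Si^\phi$. Suppose also that, for some $j_0$, the set
$$\bigl\{\,|I_{j_0}|\,m_y/d-m_{j_0,y}\ \big|\ y\in\Si\,\bigr\}
\leqno(0.2)$$
is disjoint from $\ZZ_{>0}$ or is disjoint from $\ZZ_{<0}$.
Then $b_1(F_f)_\la=m-2$ whenever $\la$ has order $m$.}

\ms
The proof in [BDS] is a calculation in the Orlik--Solomon algebra
[OS]. It is transferred to $F_f$ by an inequality of Libgober and
Yuzvinsky [LY] in case (i), and by the theorem of Esnault, Schechtman
and Viehweg [ESV] in case (ii). None of these results is used here.
For (i) we take the same logarithmic forms as [BDS], and read off
their independence from a Laurent series on a line. In (ii) the
classes are members of a pencil ([Yu], [FY]). Dimca and Papadima used
this pencil for the lower bound ([DP], Th.~3.1), and its Leray
sequence appears in [LY], \S5 and [BDS], Rem.~3.3(i). We observe that
it gives the upper bound too, because the condition on (0.2) makes
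every cohomology class vanish near one special fiber. Exact values
for $m=3,4$ under other hypotheses were found by Papadima and Suciu
[PS] using resonance in positive characteristic.

\ms
For the second theorem, let $\I_y$ be the ideal sheaf of a point $y$.
For $1\le k\le d-1$ put $\Si(k)=\{y\in\Si\mid m_yk/d\in\ZZ\}$ and
$$\J^{(k)}=\bigcap_{y\in\Si}\I_y^{\lceil m_yk/d\rceil-2},\qquad
\J^{(>k)}=\bigcap_{y\in\Si}\I_y^{\lfloor m_yk/d\rfloor-1},$$
where a power with exponent $\le0$ means $\OO_Y$. The two ideals agree
outside $\Si(k)$. Let $\C[X]_{k-3}$ be the space of ternary forms of
degree $k-3$, and $J^{(k)}_{k-3}$ the subspace of those lying locally
in $\J^{(k)}$. Trivializing $\OO_Y(k-3)$ near $\Si$ and taking jets,
we get maps
$$\rho^{(k)}:J^{(k)}_{k-3}\to\bigoplus_{y\in\Si(k)}
\J^{(k)}_y/\J^{(>k)}_y,\qquad
\tr^{(k)}:\C[X]_{k-3}\to\bigoplus_{y\in\Si}\OO_{Y,y}/\J^{(>k)}_y.$$

\ms\nin
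{\bf Theorem~2} ([BDS], Th.~2). {\it Let $1\le k\le d-1$, $k'=d-k$
and $\la=\exp(2\pi ik/d)$. The Hodge filtration $F$ satisfies
$$\begin{aligned}
\dim\Gr_F^0H^1(F_f)_\la&=\dim\Coker\rho^{(k)}=\dim\Coker\tr^{(k)},\\
\dim\Gr_F^1H^1(F_f)_\la&=\dim\Coker\rho^{(k')}=\dim\Coker\tr^{(k')},
\end{aligned}$$
and $b_1(F_f)_\la$ is the sum of these two numbers.}

\ms
Formulas of this kind go back to Zariski [Za], see also [Es], [Li],
[Na]. They are usually proved by Hodge theory and duality on a compact
surface, followed by a vanishing theorem. In [BDS] the ingredients are
the degeneration of the logarithmic Hodge--de Rham spectral sequence,
Serre duality, local and Nadel vanishing, and the weight filtration of
a perverse sheaf. The last of these can be replaced by other arguments
on a compactification of $F_f$, see [DP], Th.~4.1 and [XYZ], \S\S2--3.

We work instead with the curves lying over a pencil of lines $t=s$.
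A linear form $\xi$ on $\Coker\tr^{(k)}$ defines a linear form on
holomorphic differentials of each curve by
$$h\,f^{-k/d}dw\longmapsto\xi\bigl(h/(t-s)\bigr).$$
Its norm is subharmonic and bounded in $s$, hence constant. This
forces it to be flat, that is, to come from $H^1(F_f)$. Stokes'
theorem gives the inverse construction. The required case of Nadel
vanishing comes for free, by letting the moving line tend to $Z_d$.

The same pencil was used for topological purposes by Saito [Sa], where
(2.1.2) can be found. The subharmonicity is the curvature computation
of Griffiths [Gr], which underlies the theorem of the fixed part and
Fujita's theorem [Fu]. It takes a few lines here, and we include it.
Following the dual norm of a fixed jet functional in a family is an
idea familiar from the work of Berndtsson and Lempert [BL].

Besides standard topology and function theory, we use only the Hodge
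decomposition of a compact Riemann surface. Mixed Hodge theory enters
once, through functoriality and strictness [De], to recognize the
decomposition we construct as the one given by the filtration $F$ in
the statement.

\ms
Theorem~1 is proved in Section~1 and Theorem~2 in Section~2. The two
proofs have only (1.1) and Lemma~1.2 in common. Section~3 contains an
example and two remarks.

\bs\bs
\centerline{\bf 1. Combinatorial formula}

\bs\nin
{\bf 1.1.~Eigenforms and local systems.}
The monodromy $T$ is the inverse of the pull-back by
$x\mapsto e^{2\pi i/d}x$. Over an affine chart $x_0\ne0$ of $Y$, the
function $z=1/x_0$ on $F_f$ satisfies $z^d=f$, with $f$ dehomogenized,
and $Tz=e^{2\pi i/d}z$. For $\la^d=1$, a {\it $\la$-form} is a smooth
form $\theta$ on $F_f$ with $T\theta=\la\theta$. It is the same as a
form on $U$ with values in the rank one local system $L_\la$ whose
monodromy around each line is $\la^{-1}$. Thus
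$H^1(F_f)_\la=H^1(U,L_\la)$, in agreement with [BDS].

We recall two standard facts about a local system $L$ on a connected
complex surface $M$. First, if $E\subset M$ is a closed analytic curve,
then $H^1(M,L)\to H^1(M\setminus E,L)$ is injective, since
$\pi_1(M\setminus E)\to\pi_1(M)$ is onto. If $E$ is smooth, there is
moreover the Gysin sequence
$$0\to H^1(M,L)\to H^1(M\setminus E,L)\to H^0(E,L).\leqno(1.1.1)$$
Second, a fiber bundle $\psi:M\to S$ has the Leray sequence
$$0\to H^1(S,\psi_*L)\to H^1(M,L)\to H^0(S,R^1\psi_*L)
\to H^2(S,\psi_*L).\leqno(1.1.2)$$

\ms\nin
{\bf Lemma~1.2.} {\it Let $\la^d=1$, $\la\ne1$, and let $B\subset\Si$
consist of points with $\la^{m_y}=1$. Let $Y'$ be the blow-up of $Y$
along $B$, and $Z'$ the proper transform of $Z$.

\ms\nin
{\rm (i)} $L_\la$ extends to a local system on $Y'\setminus Z'$, and
$H^1(Y'\setminus Z',L_\la)=H^1(U,L_\la)$.

\ms\nin
{\rm (ii)} Let $D$ be a union of connected components of $Z'$ such that
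$\la^{m_y}\ne1$ for all $y\in\Si\setminus B$ lying on $D$. Then every
class in $H^1(Y'\setminus Z',L_\la)$ is represented by a closed form
vanishing near $D$.}

\ms\nin
{\it Proof.} The monodromy around an exceptional curve $E_y$ is
$\la^{-m_y}=1$, so $L_\la$ extends. On $E_y\setminus Z'$ it has
monodromy $\la^{-1}\ne1$ around each puncture. Hence (i) follows from
(1.1.1).

The complement of $D$ in a small ball around $y\in D$ is homotopy
equivalent to a product with a circle as one factor. For the circle we
take a meridian if $y$ is a smooth point or a node of $D$, and an orbit
of the scalar rotations about $y$ otherwise. Its monodromy is
$\la^{-1}$ or $\la^{-m_y}$, and so is not $1$. By the K\"unneth
formula, $L_\la$ has no cohomology on these local complements, so its
derived direct image on $Y'$ is zero along the compact set $D$.
Therefore any closed $1$-form has a primitive on a punctured
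neighborhood of $D$. Multiply this primitive by a cut-off function and
subtract the differential of the product.\qed

\ms\nin
{\bf 1.3.~Proof of Theorem~1(i).}
Since $b_1(F_f)_1=b_1(U)=d-1$, we may assume $\la=\exp(2\pi i\nu/m)$
with $0<\nu<m$. Take $Z_d$ as the line at infinity, and write
$f=l_1\cdots l_{d-1}$ with $l_i$ an affine equation of $Z_i$. At least
two classes occur among the affine lines. If $\Si^\phi\setminus Z_d$
were empty, all affine lines would thus be parallel, which is excluded.
By (0.1), every class therefore contains an affine line, and
$$V=\Bigl\{\,\sum_{i<d}c_{\phi(i)}\frac{dl_i}{l_i}\ \Big|\
c\in\C^r,\ \sum_j\mu_jc_j=0\,\Bigr\}$$
has dimension $r-1$. Note also that $\sum_j\mu_j=1$.

Any $\eta,\eta'\in V$ satisfy $\eta\wedge\eta'=0$. Indeed,
$\eta\wedge\eta'=\sum_y\eta_y\wedge\eta'_y$, where $y$ runs over the
affine singular points of $Z$ and $\eta_y$ consists of the terms with
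$l_i(y)=0$. If $y\notin\Si^\phi$, then $\eta_y$ and $\eta'_y$ are
proportional. If $y\in\Si^\phi$, the coefficients of each have sum
$m_y\sum_j\mu_jc_j=0$, so both are pulled back from the projective line
of directions at $y$.

Now put $u=z^{\nu d/m}\prod_{i\in I_{j_0}\setminus\{d\}}l_i^{-\nu}$.
Then $Tu=\la u$, and $du/u\in V$ because $\mu_{j_0}=1/m$. Hence $u\eta$
is a closed $\la$-form for every $\eta\in V$. It remains to show that
it is exact only if $\eta\in\C\,du/u$.

Suppose $u\eta=d(uv)$, where $v$ is a function on $U$, necessarily
holomorphic. Restrict to a line $\ell$ meeting $Z$ in $d$ points. Near
each of them, $u=x^\beta$ in a suitable local coordinate $x$, and
$\beta\notin\ZZ$ since $e^{2\pi i\beta}=\la$. If $v=\sum_nv_nx^n$ is
the Laurent series, then
$$\eta|_\ell=\sum_n(n+\beta)\,v_nx^n\,\frac{dx}{x}.$$
The poles of $\eta|_\ell$ are simple, so $v_n=0$ for $n<0$. Thus
$v|_\ell$ is a constant $v_0$. The form $\eta-v_0\,du/u\in V$ vanishes
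on $\ell$, and taking residues shows that it is zero.\qed

\ms\nin
{\bf 1.4.~Proof of Theorem~1(ii).}
Given two classes, their intersections with a line of a third class put
them in bijection. So $|I_j|=d/m$ for all $j$. Let $f_j$ be the product
of the linear forms of class $j$, and $D_j=\{f_j=0\}$. At a point of
$\Si\setminus\Si^\phi$ lying on $D_j$, the number in (0.2) is $m_y/m>0$
if $j\ne j_0$, and $m_y/m-m_y<0$ if $j=j_0$. Either alternative of the
hypothesis therefore gives a class, say the first, with
$$\la^{m_y}\ne1\quad\text{for all }
y\in(\Si\setminus\Si^\phi)\cap D_1.\leqno(1.4.1)$$
From now on we use only (1.4.1) and $\la^m=1$, $\la\ne1$.

On a line of class $j\ge3$ the zeros and poles of $f_1/f_2$ cancel, so
this function is constant there. Two such lines meet outside
$D_1\cup D_2$, so the constant $c_j$ depends only on $j$. Hence $f_j$
is proportional to $f_1-c_jf_2$. Thus the $D_j$ belong to a pencil,
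whose members meet transversally at the base locus $\Si^\phi$. Blowing
up $B=\Si^\phi$ gives a morphism $\psi:Y'\to\PP^1$ having these members
as fibers and the exceptional curves as sections. Fix one such section
$\sigma$. We have $Y'\setminus Z'=\psi^{-1}(P)$, where $P$ is $\PP^1$
with $m$ points removed.

Let $K$ be the rank one local system on $P$ with monodromy $\la^{-1}$
at each puncture. Then $\psi^*K\cong L_\la$, since meridians generate
$H_1(U,\ZZ)$. By Lemma~1.2(i) we get a map
$$\sigma^*:H^1(F_f)_\la=H^1(\psi^{-1}(P),\psi^*K)\to H^1(P,K).$$
It is onto because $\sigma^*\psi^*={\rm id}$, and its target has
dimension $-\chi(P)=m-2$.

Suppose $\sigma^*\gamma=0$, and let $P'\subset P$ be the set of regular
values of $\psi$. By (1.4.1) and Lemma~1.2(ii), $\gamma$ vanishes on
the fibers close to $D_1$. The section of the local system
$R^1\psi_*\psi^*K$ on $P'$ defined by $\gamma$ is therefore zero. As
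the fibers are connected, (1.1.2) shows that $\gamma=\psi^*\gamma'$
over $P'$ for some $\gamma'\in H^1(P',K)$. Applying $\sigma^*$ gives
$\gamma'=0$. So $\gamma$ vanishes on the complement of a curve, and
$\gamma=0$ by (1.1).\qed

\bs\bs
\centerline{\bf 2. Non-combinatorial formula}

\bs\nin
{\bf 2.1.~A pencil of lines.}
Fix $1\le k\le d-1$, and put $\al=k/d$, $\la=e^{2\pi i\al}$. Choose a
smooth point $p$ of $Z$ on $Z_d$, and a line at infinity through $p$
which avoids $\Sing Z$. Take affine coordinates $(t,w)$ such that the
other lines through $p$ are $\ell_s=\{t=s\}$, and $Z_d=\ell_0$. Then
$f$ is a polynomial in $t,w$ divisible by $t$, and $\C[X]_{k-3}$ is the
space of polynomials of degree $\le k-3$. Put
$S=\C\setminus t(\Sing Z)$.

For $s\in S$, the equation $z^d=f(s,w)$ defines a smooth projective
plane curve $C_s$ of degree $d$. It is obtained from the part of $F_f$
over $\ell_s$ by adding $d$ points fixed by the covering group. Since
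$\la\ne1$, it follows that
$$W_s:=H^1(C_s,\C)_\lb=H^1(\ell_s\cap U,L_\lb).$$
These spaces form a flat bundle $W$ on $S$, with the flat Hermitian
form $\ip{x}{x'}=\frac{i}{2d}\int_{C_s}x\wedge\overline{x'}$.

The forms $w^az^b\,dw/z^{d-1}$ with $a,b\ge0$, $a+b\le d-3$ are the
usual basis of the holomorphic differentials on $C_s$. So the
$(1,0)$-part $A_s$ of $W_s$ consists of the forms $h(w)z^{-k}dw$ with
$\deg h\le k-2$. We denote such a form simply by $h$. Its norm is given
by
$$\|h\|_s^2=\int_\C|h(w)|^2\,|f(s,w)|^{-2\al}\,
\tfrac i2\,dw\wedge d\bar w.\leqno(2.1.1)$$
Its periods are holomorphic in $s$, so $1,w,\dots,w^{k-2}$ is a
holomorphic frame of a subbundle $A\subset W$. The orthogonal
complement $A_s^\perp$ is the $(0,1)$-part of $W_s$. The Hermitian form
is positive definite on $A$ and negative definite on $A^\perp$.

If $\ell\ne Z_d$ is any line through $p$, then
$H^0(\ell\cap U,L_\lb)=0$ because of the monodromy around $p$. By
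(1.1.1) we may thus discard the finitely many such lines which do not
lie over $S$, and then (1.1.2) gives
$$H^1(F_f)_\lb=\{\text{flat sections of $W$ over $S$}\}.
\leqno(2.1.2)$$

\ms\nin
{\bf Lemma~2.2.} {\it Let $a$ be a smooth section of $A$ over $S$ with
bounded norm. If $\ip{h}{a}$ is holomorphic in $s$ for every polynomial
$h(w)$ of degree $\le k-2$, then $a$ is flat in $W$.}

\ms\nin
{\it Proof.} Let $\dd,\db$ denote $\dd/\dd s$, $\dd/\dd\bar s$ in a
flat local frame of $W$. We have $\db a\in A$ since $A$ is holomorphic,
and $\dd a\in A^\perp$ since $\ip{h}{\dd a}=\db\ip{h}{a}=0$. Applying
$\db$ to $\ip{\dd a}{a}=0$ gives
$\ip{\dd\db a}{a}=-\ip{\dd a}{\dd a}$. Hence
$$\dd\db\ip{a}{a}=\dd\ip{\db a}{a}
=\ip{\db a}{\db a}-\ip{\dd a}{\dd a}\ge0,$$
with equality only where $\dd a=\db a=0$. A bounded subharmonic
function on the complement of a finite subset of $\C$ is constant, so
equality holds everywhere.\qed

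\ms\nin
{\bf 2.3.~Functionals on jets.}
Let $N$ be the dual of $\Coker\tr^{(k)}$. Its elements are the linear
forms $\xi$ on $\bigoplus_{y\in\Si}\OO_{Y,y}/\J_y^{(>k)}$ which vanish
on the polynomials of degree $\le k-3$. For $y=(t_y,w_y)$, let
$\delta_{y,i,j}$ extract the Taylor coefficient of
$(t-t_y)^i(w-w_y)^j$ at $y$. Each $\xi\in N$ is a linear combination of
the $\delta_{y,i,j}$ with $y\in\Si$ and
$$i+j+2\le\al m_y.\leqno(2.3.1)$$
It vanishes on $\J_y^{(k)}$ exactly when this inequality is strict for
all its terms at $y$. For $s\in S$ we define a linear form $\xi_s$ on
$A_s$ by
$$\xi_s(h)=\xi\Bigl(\frac{h(w)}{t-s}\Bigr).$$
This is holomorphic in $s$, and for large $|s|$ we have
$$\xi_s(w^j)=-\sum_{i\ge0}\xi(t^iw^j)\,s^{-i-1}.\leqno(2.3.2)$$

\ms\nin
{\bf Proposition~2.4.} {\it Let $\xi\in N$.

\ms\nin
{\rm (i)} The norm of $\xi_s$ is bounded on $S$. If $\xi$ vanishes on
$\J_y^{(k)}$ for all $y\in\Si\cap Z_d$, this norm tends to $0$ as
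$s\to0$.

\ms\nin
{\rm (ii)} If $\xi_s=0$ for all $s$, then $\xi=0$.}

\ms\nin
{\it Proof.} Below, $C$ stands for constants independent of $s$ and
$h$. Write $h=\sum_jh_j(w-b)^j$. The powers of $w-b$ are orthogonal on
the disk $|w-b|\le R$, so (2.1.1) gives
$$|h_j|\le C\,R^{-j-1}\,\|h\|_s\max_{|w-b|\le R}|f(s,w)|^\al.
\leqno(2.4.1)$$

First let $s$ stay in a bounded set. For $y\in\Si$ take $b=w_y$ and
$R=|s-t_y|$. Then $|f|\le CR^{m_y}$ on the disk, and so
$$\Bigl|\delta_{y,i,j}\Bigl(\frac h{t-s}\Bigr)\Bigr|=|h_j|\,R^{-i-1}
\le C\,|s-t_y|^{\al m_y-i-j-2}\,\|h\|_s.\leqno(2.4.2)$$
The exponent is nonnegative by (2.3.1), which gives the bound. For
large $|s|$ take $b=0$ and $R=|s|$. Then
$|h_j|\le C|s|^{k-j-1}\|h\|_s$. On the other hand
$|\xi_s(w^j)|\le C|s|^{j+1-k}$, because the terms of (2.3.2) with
$i+j\le k-3$ vanish. So the norm is bounded on all of $S$.

Under the additional hypothesis of (i), the exponent in (2.4.2) is
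positive when $y\in Z_d$, that is, when $t_y=0$. When $y\notin Z_d$,
the factor $t$ of $f$ gives $|f|\le C|s|R^{m_y}$ on the disk, and
(2.4.2) gains a factor $|s|^\al$. So all terms tend to $0$ with $s$.

For (ii), it suffices by (2.3.2) to show that the $t^iw^j$ with
$j\le k-2$ span $\bigoplus_{y\in\Si}\OO_{Y,y}/\I_y^{e_y}$, where
$e_y=\max(\lfloor\al m_y\rfloor-1,0)$. By the Chinese remainder theorem
in $\C[t]$, we may treat each line $t=c$ separately. Each of
$Z_1,\dots,Z_{d-1}$ meets it once, so
$$\sum_{t_y=c}e_y\le\al\sum_{t_y=c}(m_y-1)\le\al(d-1)<k.$$
Division by $\prod_{t_y=c}(w-w_y)^{e_y}$ therefore reduces any
polynomial to one of degree $\le k-2$ in $w$ with the same jets at
these points.\qed

\ms\nin
{\bf Proposition~2.5.} {\it For every $\gamma\in H^1(F_f)_\lb$ there is
$\xi\in N$ such that $\xi_s(h)=\ip{h}{\gamma(s)}$ for all $s\in S$ and
$h\in A_s$.}

\ms\nin
{\it Proof.} Apply Lemma~1.2 to $\lb$, with $B=\Si(k)$ and $D=Z'$. It
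represents $\gamma$ by a closed $\lb$-form $\theta$ which extends
smoothly over the exceptional curves and vanishes near $Z'$. The
$3$-form
$$\Theta=z^{-k}\,dt\wedge dw\wedge\bar\theta$$
is invariant under $T$ and vanishes near $Z\setminus\Si(k)$. So it
defines a smooth form on $\C^2\setminus\Si(k)$, and $g\Theta$ is closed
for any holomorphic function $g$. For $y\in\Si$ and a germ $g$ at $y$,
let $\xi^y(g)$ be the integral of $g\Theta$ over the sphere of small
radius $\e$ around $y$. It does not depend on $\e$.

We claim that $\xi^y$ vanishes on $\J_y^{(>k)}$. For $y\notin\Si(k)$ it
is zero. For $y\in\Si(k)$, the two properties of $\theta$ on the
blow-up give $|\theta|=O(\e^{-1})$ on the sphere, and
$|f|^{-1}=O(\e^{-m_y})$ on its intersection with the support of
$\theta$. If $g\in\J_y^{(>k)}$, then $g=O(\e^{\al m_y-1})$. The sphere
has volume $O(\e^3)$, so $\xi^y(g)=O(\e)$, which proves the claim.

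Put $\xi=\sum_y\xi^y$. Along the line at infinity, $z^{-k}dt\wedge dw$
has order $k-3$. If $g$ is a polynomial of degree $\le k-3$, then
$g\Theta$ is thus smooth on $Y\setminus\Si$, and Stokes' theorem gives
$\xi(g)=0$. Hence $\xi\in N$. If $g=h(w)/(t-s)$ with $\deg h\le k-2$,
then $g\Theta$ is likewise smooth outside $\Si\cup\ell_s$, and it
vanishes near $p$. Remove also the tube $|t-s|<\e$, apply Stokes'
theorem, and let $\e\to0$. We obtain
$$\xi_s(h)=-2\pi i\int_{\ell_s}h\,z^{-k}dw\wedge\bar\theta.$$
This is a fixed nonzero multiple of $\ip{h}{\gamma(s)}$, so it remains
to rescale $\xi$.\qed

\ms\nin
{\bf 2.6.~Proof of Theorem~2.}
Using (2.1.2), let $H^{1,0}_\lb$ and $H^{0,1}_\lb$ be the subspaces of
$H^1(F_f)_\lb$ formed by the flat sections with values in $A$ and in
$A^\perp$. For $\xi\in N$, define a section $a_\xi$ of $A$ by
$\xi_s(h)=\ip{h}{a_\xi(s)}$. By Proposition~2.4 and Lemma~2.2,
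$\xi\mapsto a_\xi$ is an antilinear injection $N\to H^{1,0}_\lb$. By
Proposition~2.5, the orthogonal projection to $A$ of any flat section
of $W$ is some $a_\xi$, and in particular is flat. Therefore
$$H^1(F_f)_\lb=H^{1,0}_\lb\oplus H^{0,1}_\lb,\qquad
\dim H^{1,0}_\lb=\dim\Coker\tr^{(k)}.\leqno(2.6.1)$$
This holds for every $k$, hence also with $(\la,k')$ in place of
$(\lb,k)$.

Algebraic maps induce morphisms of mixed Hodge structures, and these
are strictly compatible with $F$ ([De], 3.2.5 and 2.3.5). Thus $F$ on
$H^1(F_f)_\la$ is induced by its injection into $H^1(C_s,\C)_\la$, for
any $s\in S$. By (2.6.1), the only graded pieces are
$\Gr_F^1\cong H^{1,0}_\la$ and $\Gr_F^0\cong H^{0,1}_\la$. The latter
space is the complex conjugate of $H^{1,0}_\lb$. This proves the
formulas with $\tr^{(k)}$ and $\tr^{(k')}$, and the formula for
$b_1(F_f)_\la$.

Finally, suppose $\xi\in N$ vanishes on every $\J_y^{(k)}$. The norm of
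the flat section $a_\xi$ is constant, and it tends to $0$ as $s\to0$ by
Proposition~2.4(i). So $\xi=0$. By duality, the map
$$\C[X]_{k-3}\to\bigoplus_{y\in\Si}\OO_{Y,y}/\J_y^{(k)}$$
is surjective. Its kernel is $J^{(k)}_{k-3}$, so the snake lemma gives
$\Coker\rho^{(k)}\cong\Coker\tr^{(k)}$. The same holds for $k'$.\qed

\bs\bs
\centerline{\bf 3. Example and Remarks}

\bs\nin
{\bf Example~3.1.}
The argument in (1.4) applies to every $m$-th root of unity $\la\ne1$
satisfying (1.4.1), primitive or not. The Hesse arrangement consists of
the four triangles in the pencil spanned by $x_0^3+x_1^3+x_2^3$ and
$x_0x_1x_2$. Here $m=4$ and $\Si=\Si^\phi$, so (1.4.1) is empty. We get
$b_1(F_f)_\la=2$ for $\la=-1,i,-i$ at once. In [BDS], Rem.~3.3(iii),
the case $\la=-1$ is a separate calculation with Theorem~2.

\ms\nin
{\bf Remarks~3.2.}
(i) In [BDS] the set $\Si^\phi$ is written as a subset of $\Si$. It is
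then understood that lines of different classes do not meet in double
points, except possibly on $Z_d$ in part (i). This is used in the proof
given there, and it cannot be dropped. Six general lines divided into
three pairs have $\Si=\emptyset$, while $b_1(F_f)_\la=0$ for all
$\la\ne1$ by Theorem~2. Our definition of $\Si^\phi$ makes the
convention explicit. The surjectivity of $\phi$ is likewise implicit in
[BDS]. With this reading, the hypothesis of Theorem~1(ii) is condition
(0.6) of [BDS]. That of Theorem~1(i) consists of their conditions (0.4)
and (0.5), without the requirement $|I_{j_0}|=d/m$, which we did not
need.

\ms
(ii) The last step of (2.6) uses only the points of $Z_d$, and any line
of $Z$ can play the role of $Z_d$. So for each $i$, an element of $N$
is determined by its restrictions to the spaces
$\J_y^{(k)}/\J_y^{(>k)}$ with $y\in\Si(k)\cap Z_i$. This gives
$$\dim\Gr_F^0H^1(F_f)_\la\le\sum_{y\in\Si(k)\cap Z_i}(m_yk/d-1).$$
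Adding the inequality for $k'$, we recover the bound
$b_1(F_f)_\la\le\sum_{y\in\Si(k)\cap Z_i}(m_y-2)$ of Cohen, Dimca and
Orlik ([CDO], Th.~13).

\end{document}
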